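\documentclass[aps,prx,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\unitdc}{\mathrm{unitdc}}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}

\title{Complete conversion laws and optimal distillation rates for transient voltage sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transient voltage source delivers a short and partly random pulse through an internal resistance. We determine exactly when a passive linear circuit at the ambient temperature can turn one Gaussian source into another, for arbitrary signals and noise correlations. The answer is a one-parameter family of additive quantifiers, each consisting of a count of hot or cold noise modes and a weighted signal energy. The family gives the optimal conversion rate between any two Gaussian sources, and the optimal rate at which linear circuits distill unit dc sources from any source of finite variance. We then allow reversible switching controlled by a tapped-off part of the voltage. Repeated switching distills the whole free energy of any such source, Gaussian or not, and for hot or cold Gaussian noise we find the exact yield of every finite number of rounds. These results show that the ``unitdc'' measure is the optimal rate for ambient noise, and disprove the conjecture that it remains so at other noise temperatures.
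\end{abstract}

\maketitle

\section{Introduction}
Devices that harvest energy from motion or vibration produce irregular voltage pulses, and an interface circuit must reshape these before they can power anything. A designer therefore needs to know which reshapings are possible without an external supply. Given two noisy pulses, can a passive circuit make the second from the first? How much steady voltage can be obtained from many pulses, and how much of it comes from the noise?

Swati, Singh and Dahlsten posed these questions as a resource theory~\cite{SSD}. They found three quantities that cannot increase under their free operations. One of them, $\unitdc$, is meant to count the unit dc sources ($1$\,V behind $1\,\Omega$ for $1$\,s) contained in a source. They showed that this count can be reached when the noise is ambient, and conjectured that it is the optimal rate for other Gaussian noise too, once a rectifier is allowed.

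The conversion problem also arises for bosonic modes under Gaussian thermal operations. It has been solved for one mode~\cite{Serafini}. For many modes, Narasimhachar \emph{et al.} gave necessary conditions on noise temperatures, signal energy and signal-to-noise ratios~\cite{Narasimhachar}. Yadin \emph{et al.} showed that the temperature conditions are sufficient for converting the noise matrix alone, taking the signal to be zero~\cite{Yadin}. Recent work names the treatment of asymptotic and catalytic conversion beyond single modes and second moments as a remaining task~\cite{Hu}. The difficulty is that one circuit has to transform the signal and the noise at the same time.

Here we obtain (i) necessary and sufficient conditions for converting signal and noise together, (ii) the exact many-copy rates of linear circuits, and (iii) the exact rates of a class of reversible rectifiers. Result (i) is our main theorem. It also solves the conversion problem for displaced, unsqueezed Gaussian states of any number of bosonic modes. Result (iii) settles the conjecture of Ref.~\cite{SSD}.

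After an overview we specify the sources and the circuits. We then give the complete set of quantifiers, and finally turn to composed sources and distillation. The proofs are in the appendices.

\section{Overview of the resource theory and results}
\begin{itemize}
\item The states are random voltage time series with an internal resistance. Resistors at the ambient temperature $T$ are free.
\item The free operations are passive linear circuits. For rectification we add rounds of reversible switching.
\item A family of quantifiers is \emph{complete} if a conversion is possible exactly when no member of the family increases.
\end{itemize}
Table~\ref{tab} compares the results with earlier ones.

\begin{table}[ht]
\caption{Conversion problems for voltage sources. All sources have finite second moments.}
\label{tab}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem} & \textbf{Earlier results} & \textbf{This work}\\ \hline
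Gaussian to Gaussian, & Necessary conditions~\cite{SSD,Narasimhachar}; solved for & Complete conditions\\
one copy & one mode~\cite{Serafini} or no signal~\cite{Yadin} & (Theorem~\ref{thm:one})\\ \hline
Unit dc distillation & $\unitdc$ achievable for ambient & Exact rate for every source, and\\
by linear circuits & noise~\cite{SSD} & between Gaussian sources (Theorem~\ref{thm:rate})\\ \hline
Unit dc distillation & $\unitdc$ conjectured~\cite{SSD}; free energy & Free energy by switching alone;\\
with rectification & for general thermal operations~\cite{Brandao} & finite-round yields (Theorem~\ref{thm:switch})\\ \hline
\end{tabular}
\end{table}

\section{Sources in thermal units: The states}
As in Ref.~\cite{SSD}, a source $X$ consists of a random vector $\vec{\mathcal V}$ of $N$ voltage samples, spaced by $\delta t$, and a resistance $R_s$. In a bandwidth $\Delta f$, an ambient resistor has independent Gaussian samples of variance $4k_BTR_s\Delta f$. We therefore use
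\begin{equation}
x=\frac{\vec{\mathcal V}}{\sqrt{4k_BTR_s\Delta f}},\qquad \mu=\E x,\qquad \Sigma=\mathrm{Cov}(x),\qquad \Delta=\Sigma-I .
\end{equation}
We call $\mu$ the signal and $\Delta$ the excess noise. The eigenvalues of $\Sigma$ are the temperatures of the noise modes in units of $T$. We always assume $\E|x|^2<\infty$, and assume Gaussianity only where stated. The free states are the standard Gaussian distributions, whose components we call \emph{thermal samples}. The letter $\xi$ always denotes fresh thermal samples.

Put $\varepsilon=4k_BT\Delta f\,\delta t$, which is $2k_BT$ at the Nyquist sampling rate. In joules, the measure of Ref.~\cite{SSD} is
\begin{equation}\label{eq:unitdc}
\unitdc(X)=\varepsilon\left(|\mu|^2+|\tr\Delta|\right).
\end{equation}
The unit dc source $U$ is Gaussian, with $\Delta=0$ and a constant signal of Euclidean length $a$, where $\varepsilon a^2=1$. We write $D(X)$ for the relative entropy of the distribution of $x$ with respect to the standard Gaussian. Thus $k_BT\,D(X)$ is the free energy above equilibrium.

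\section{Passive inter-conversion circuits}
\subsection{Linear circuits}
A \emph{linear circuit} may append thermal samples, apply an orthogonal matrix to all the samples it holds, and discard samples. Ideal transformers are also free. They change $R_s$ and leave $x$ fixed, so $R_s$ plays no further part. A matrix is a block of an orthogonal matrix exactly when it is a contraction, so the linear circuits are the maps
\begin{equation}\label{eq:lin}
x\mapsto Kx+(I-KK^{\top})^{1/2}\xi,\qquad \|K\|\le1 ,
\end{equation}
with $K$ possibly rectangular. They act on the moments by $(\mu,\Delta)\mapsto(K\mu,K\Delta K^{\top})$.

This class contains all the free operations of Ref.~\cite{SSD}. For example, series connection gives $(\sqrt{R_1}x_1+\sqrt{R_2}x_2)/\sqrt{R_1+R_2}$, and parallel connection gives the same expression with the two weights exchanged. Adding an ambient resistor is the case $x_2=\xi$. The class is larger than that of Ref.~\cite{SSD}, because it includes transformers, discarding and joint operations on several sources. Our upper bounds hold for both classes, while our protocols use the larger one.

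\subsection{Switching circuits}
An \emph{$L$-round switching circuit} is a sequence of $L+1$ linear circuits. After each of the first $L$, a fixed subset of the samples is set aside as \emph{controls}. Later circuits act only on the remaining samples, but their matrices may be any measurable functions of the controls set aside so far. The controls are discarded at the end. The case $L=0$ is a linear circuit.

The new elementary step is $(y,z)\mapsto(y,O(y)z)$ with $O(y)$ orthogonal. An example is to flip the sign of $z$ when $y$ is negative. This step is reversible, conserves energy and needs no separate memory. It also maps thermal samples to thermal samples. We treat switches and delays as lossless.

\section{Which quantifiers decide the conversion hierarchy}
\subsection{The known quantifiers do not decide it}
Let $X$ be Gaussian with $\mu=(2,0)^{\top}$ and $\Delta=\mathrm{diag}(1,-\frac12)$. Let $Y$ be a two-sample source with the same resistance, ambient noise and squared signal length $\frac32$. Passing from $X$ to $Y$ lowers all three quantifiers of Ref.~\cite{SSD}. It lowers $|\mu|^2$ from $4$ to $\frac32$ and the best signal-to-noise ratio $\mu^{\top}\Sigma^{-1}\mu$ from $2$ to $\frac32$, and it moves both temperatures to $T$. Nevertheless we shall see that no linear circuit performs this conversion.

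\subsection{A complete family}
Call $\theta\in\R$ \emph{regular} for $X$ if $I-\theta\Delta$ is invertible. For regular $\theta$ define
\begin{equation}
k_\theta(X)=\#\{\text{negative eigenvalues of }I-\theta\Delta\},\qquad
W_\theta(X)=\mu^{\top}(I-\theta\Delta)^{-1}\mu ,
\end{equation}
and $\M_\theta=(k_\theta,W_\theta)$. For $\theta>0$, $k_\theta$ counts the modes hotter than $T(1+1/\theta)$. For $\theta<0$ it counts those colder than this. The weighted signal energy $W_\theta$ includes $W_0=|\mu|^2$ and $W_{-1}=\mu^{\top}\Sigma^{-1}\mu$.

Pairs are compared in dictionary order: $(k,W)\succeq(k',W')$ means that $k>k'$, or that $k=k'$ and $W\ge W'$.

\begin{thm}\label{thm:one}
Let $X$ and $Y$ be sources with any numbers of samples. Some linear circuit acting on $X$ has an output with the mean and covariance of $Y$ if and only if
\begin{equation}\label{eq:lex}
\M_\theta(X)\succeq\M_\theta(Y)\quad\text{for every $\theta$ regular for $X$ and $Y$.}
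\end{equation}
For Gaussian $X$ and $Y$, Eq.~\eqref{eq:lex} is thus necessary and sufficient for exact conversion of $X$ into $Y$.
\end{thm}

The proof is in Appendix~\ref{app:one}. It identifies a circuit with a subspace on which two quadratic forms vanish together. The family has the following properties.
\begin{itemize}
\item \emph{Faithfulness:} A Gaussian source has $\M_\theta=(0,0)$ for all regular $\theta$ exactly when it is free.
\item \emph{Monotonicity and completeness:} These are the two directions of Theorem~\ref{thm:one}. The counts $k_\theta$ alone give the temperature conditions of Refs.~\cite{Narasimhachar,Yadin}, which are related to the noise invariants of Haus and Adler~\cite{Haus}.
\item \emph{Finite test:} The irregular points cut the real line into finitely many intervals. On each, one compares two integers and, if they agree, checks the sign of one rational function.
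\item \emph{No interval of $\theta$ can be omitted:} Given $\theta_0$, choose $0<h<1$ with $h|\theta_0|<1$. Take $\Delta=\mathrm{diag}(h,-h)$ and $\mu=(1-h\theta_0,1+h\theta_0)^{\top}$. On $|\theta|<1/h$ the function $W_\theta$ is strictly convex, with minimum $2$ at $\theta_0$. A target with ambient noise and squared signal length just above $2$ violates Eq.~\eqref{eq:lex} only near $\theta_0$.
\end{itemize}
In the example above, $k_\theta(X)=k_\theta(Y)=0$ and $W_\theta(X)=4/(1-\theta)$ for $-2<\theta<1$. The largest squared signal length obtainable with ambient noise is therefore $\frac43$, which is less than $\frac32$.

\subsection{Bosonic modes}
Consider Gaussian states of equal-frequency modes with $\langle\delta\hat a_j\delta\hat a_k\rangle=0$, where $\delta\hat a=\hat a-\langle\hat a\rangle$. Such a state is fixed by $\mu_j=\langle\hat a_j\rangle$ and $\Delta_{jk}=\langle\delta\hat a_k^\dagger\delta\hat a_j\rangle-\bar n\delta_{jk}$, with $\bar n$ the ambient occupation. Gaussian thermal operations preserve this class and act by $(\mu,\Delta)\mapsto(K\mu,K\Delta K^\dagger)$, where $K$ is any complex contraction~\cite{Yadin,Hu}.

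Equation~\eqref{eq:lex}, with adjoints in place of transposes, decides these conversions too. For sufficiency, diagonalize $\Delta$ by a unitary and adjust phases to make $\mu$ real, do the same for the target, and apply Theorem~\ref{thm:one}. For necessity, split all vectors into real and imaginary parts. This doubles $k_\theta$ and leaves $W_\theta$ unchanged.

\section{Composed sources and distillation}
\subsection{Quantifiers under composition}
Write $X\otimes Y$ for two independent sources held side by side. Their moments combine by direct sum, so
\begin{equation}\label{eq:add}
\M_\theta(X\otimes Y)=\M_\theta(X)+\M_\theta(Y).
\end{equation}
Dictionary order is unchanged by adding a common pair or multiplying by a positive number. So if $X$ and $Y$ are Gaussian and a linear circuit converts $X\otimes C$ into $Y\otimes C$ for some catalyst $C$, or $X^{\otimes n}$ into $Y^{\otimes n}$, then one already converts $X$ into $Y$.

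\subsection{How many copies a linear circuit can make}
A rate $r$ is achievable if $n$ copies of $X$ can be turned into $m=\lfloor rn\rfloor$ copies of $Y$ with an error that vanishes as $n\to\infty$. The optimal rate is the supremum of such $r$. We use two errors, both in total variation distance. The \emph{joint} error compares the entire output with $Y^{\otimes m}$. The \emph{individual} error is the largest distance between a single output copy and $Y$. The latter is a precise version of the law-of-large-numbers approximation in Ref.~\cite{SSD}.

\begin{thm}\label{thm:rate}
For linear circuits and vanishing joint error the following hold.

(a) If $X$ and $Y$ are Gaussian, the optimal rate is
\begin{equation}\label{eq:rate}
R(X\to Y)=\min\left\{\inf_{\theta:\,k_\theta(Y)>0}\frac{k_\theta(X)}{k_\theta(Y)},\ \inf_{\theta:\,k_\theta(X)=k_\theta(Y)=0}\frac{W_\theta(X)}{W_\theta(Y)}\right\}.
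\end{equation}
Here $\theta$ is regular for both sources, an empty infimum is infinite, and the second entry is omitted if $Y$ has no signal. Whenever $m<nR(X\to Y)$, the conversion of $n$ copies into $m$ is possible with no error.

(b) For every source $X$, Gaussian or not, the optimal rate of unit dc distillation is
\begin{equation}\label{eq:dc}
R(X\to U)=\varepsilon\inf_{\theta:\,I-\theta\Delta>0}\ \mu^{\top}(I-\theta\Delta)^{-1}\mu .
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:rate}. For $\Delta=0$, Eq.~\eqref{eq:dc} equals $\unitdc$. If $\Delta\ge0$ or $\Delta\le0$, letting $\theta\to\mp\infty$ shows that only the part of the signal in the kernel of $\Delta$ counts. White noise at any temperature other than $T$ thus makes the rate zero. This resembles the vanishing rate of coherence distillation from noisy quantum states~\cite{Marvian,Yadavalli}.

Two such sources can activate each other. Combine a signal $\mu$ in white noise at temperature $T_h>T$ with a resistor at $T_c<T$. Each has rate zero, but Eq.~\eqref{eq:dc} gives the pair the rate $\varepsilon|\mu|^2(T-T_c)/(T_h-T_c)$.

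\subsection{How many unit dc sources a rectifier can make}
We now ask only that each output be a good unit dc source. Let $r_L(X)$ be the optimal rate with vanishing individual error for $L$-round switching circuits, and define
\begin{equation}
g_L(\lambda)=\lambda+L-(L+1)\lambda^{1/(L+1)} .
\end{equation}

\begin{thm}\label{thm:switch}
(a) For every source $X$,
\begin{equation}\label{eq:free}
r_0(X)=\varepsilon|\mu|^2,\qquad \lim_{L\to\infty}r_L(X)=2\varepsilon D(X),
\end{equation}
including when $D(X)=\infty$. No stochastic maps that send thermal samples to thermal samples achieve a rate above $2\varepsilon D(X)$.

(b) If $X$ is Gaussian, $\Sigma$ has eigenvalues $\lambda_i>0$, and either $\Delta\ge0$ or $\Delta\le0$, then for every $L$
\begin{equation}\label{eq:rounds}
r_L(X)=\varepsilon\Big(|\mu|^2+\sum_i g_L(\lambda_i)\Big).
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:switch}. At Nyquist sampling the limit is $4k_BT\,D(X)$. The factor $4$ appears because a matched load receives a quarter of $V^2/R_s$.

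That free energy governs rates under general thermal operations is well known~\cite{Brandao}, and our upper bound in (a) is the usual data-processing argument. What (a) adds is that switched linear circuits suffice, for every noise distribution. The protocol repeatedly taps off a little of the voltage and uses it to collect the predictable part of the remainder. A single step of this kind was proposed for thermal light by Opatrn\'y, Misra and Kurizki~\cite{Opatrny}.

For white Gaussian noise at temperature $\lambda T$, we can now compare
\begin{equation}
\unitdc=\varepsilon\big(|\mu|^2+N|\lambda-1|\big),\qquad
2\varepsilon D=\varepsilon\big(|\mu|^2+N(\lambda-1-\ln\lambda)\big).
\end{equation}
They agree only at $\lambda=1$ and at the second root $\lambda_*\approx0.2$ of $\ln\lambda=2(\lambda-1)$. The conjecture of Ref.~\cite{SSD} fails at every other temperature.

For $\lambda>\lambda_*$, $\lambda\neq1$, no rectifier that preserves thermal noise reaches $\unitdc$. In particular the idealized rectifier of that reference cannot be realized, since it would raise the free energy of a hot resistor. For $\lambda<\lambda_*$, finitely many rounds of switching exceed $\unitdc$. The measure is still a good approximation for very hot noise: one round collects a fraction $g_1(\lambda)/(\lambda-1)=(\sqrt\lambda-1)/(\sqrt\lambda+1)$ of its noise term.

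\section{Conclusion and open directions}
The hierarchy of Gaussian voltage sources under passive linear circuits is decided by the additive family $\M_\theta$, which also fixes all conversion rates between them. The number of unit dc sources contained in a source depends on the circuits allowed and on the error tolerated. It is given by Eq.~\eqref{eq:dc} for linear circuits with joint error. With individual error it is the signal energy for linear circuits, and it rises to the free energy with repeated switching.

Several questions are not answered here: (i) the exact finite-round rate for non-Gaussian noise, or when hot and cold modes coexist, (ii) switching rates with joint error, (iii) the effect of switching losses and limited delays, and (iv) complete conditions for bosonic states with squeezing.

\appendix

\section{Proof of the complete conversion law}\label{app:one}
We first need a fact about pairs of real quadratic forms. It combines theorems of Witt~\cite{Witt} and Amer~\cite{Amer}, as is done for smooth intersections of real quadrics in Ref.~\cite{HKT}. A Hermitian counterpart is due to Li and Sze~\cite{LiSze}. We need singular forms too, so we give the argument, including the standard reflection proof of Amer's theorem.

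We quote only \emph{Witt's theorem}~\cite[Satz 22]{Witt}: a nondegenerate quadratic form in at least three variables over the field $\R(\theta)$ of rational functions, which is indefinite for all but finitely many real values of $\theta$, has a nontrivial zero over $\R(\theta)$. Below, $A(u,v)$ is the symmetric bilinear form with $A(u,u)=A(u)$.

\begin{prop}\label{prop:pencil}
Let $A,B$ be quadratic forms on a finite-dimensional real space $H$, and let $d\ge1$. Suppose that for all but finitely many real $\theta$ the form $Q_\theta=B-\theta A$ is nonpositive on some subspace of dimension $d$ and positive definite on some subspace of dimension $d+1$. Then $A$ and $B$ vanish on a common subspace of dimension $d$.
\end{prop}

\begin{proof}
Over $\R(\theta)$, decompose $Q_\theta$ into a zero form of dimension $s$, $t$ hyperbolic planes, and a form $Q'$ without nontrivial zeros. This decomposition remains valid, with $Q'$ nondegenerate, at all but finitely many real $\theta$. If $Q'$ has $n_+$ positive and $n_-$ negative eigenvalues at such a point, the hypotheses give $s+t+n_-\ge d$ and $t+n_+\ge d+1$. If $s+t<d$, then $n_-\ge1$ and $n_+\ge2$, contradicting Witt's theorem. Hence $Q_\theta$ vanishes on a $d$-dimensional subspace over $\R(\theta)$.

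Among all such subspaces and all their bases of polynomial vectors $p_1,\dots,p_d$, choose one with the smallest sum of degrees. Let $p_j$ have degree $d_j$ and leading coefficient $u_j\in H$. The highest coefficient of $Q_\theta(p_i,p_j)=0$ gives $A(u_i,u_j)=0$.

Take $u=\sum_jc_ju_j$ with real $c_j$, not all zero. Among the indices with $c_j\ne0$, let $i$ have the largest degree, and replace $p_i$ by
\[
p=\sum_{j:\,c_j\ne0}c_j\theta^{d_i-d_j}p_j=u\,\theta^{d_i}+v\,\theta^{d_i-1}+\cdots ,
\]
where $v=0$ if $d_i=0$. This is again a basis, so minimality forces $u\neq0$. Thus the $u_j$ are linearly independent. It remains to show that $B(u)=0$.

The coefficient of $\theta^{2d_i}$ in $Q_\theta(p)=0$ gives $B(u)=2A(u,v)$. Suppose this is nonzero. Then $Q_\theta(u)=B(u)$ is a nonzero constant, and the reflection
\[
z\mapsto z-\frac{2Q_\theta(z,u)}{B(u)}\,u
\]
is an invertible isometry of $Q_\theta$ that maps polynomial vectors to polynomial vectors. It raises the degree of no basis vector, since $A(u_j,u)=0$. The coefficient of $\theta^{d_i}$ in $Q_\theta(p,u)$ is $B(u)-A(v,u)=B(u)/2$, so the reflection cancels the leading term of $p$. This contradicts minimality. Hence $A$ and $B$ both vanish on the span of the $u_j$.
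\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $X$ have moments $(\mu,\Delta)$ and $N$ samples. Let $Y$ have moments $(\nu,\Gamma)$ and $d$ samples. For $(u,v,w)\in\R^N\oplus\R^{d+1}\oplus\R^d$ put
\[
B=|u|^2+|v|^2-|w|^2,\qquad A=u^{\top}\Delta u-w^{\top}\Gamma w,\qquad H=\{(u,v,w):\mu\cdot u=\nu\cdot w\}.
\]

\emph{Step 1: circuits are subspaces.} We claim that a contraction with $K\mu=\nu$ and $K\Delta K^{\top}=\Gamma$ exists exactly when $A$ and $B$ vanish on a $d$-dimensional subspace of $H$.

Given $K$, take the vectors with $u=K^{\top}w$ and $v=((I-KK^{\top})^{1/2}w,0)$. Conversely, on such a subspace $B=0$ shows that $w=0$ implies $u=v=0$. So $w$ parametrizes the subspace, and $u=K^{\top}w$ for a matrix $K$. Then $B=0$ gives $\|K\|\le1$, $A=0$ gives $K\Delta K^{\top}=\Gamma$, and containment in $H$ gives $K\mu=\nu$.

\emph{Step 2: the signature on $H$.} For $\theta$ regular for both sources, $Q_\theta=B-\theta A$ has the invertible matrix
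\[
(I-\theta\Delta)\oplus I\oplus[-(I-\theta\Gamma)],
\]
with $q=d+k_\theta(X)-k_\theta(Y)$ negative eigenvalues. The space $H$ is the $Q_\theta$-orthogonal complement of $z=Q_\theta^{-1}(\mu,0,-\nu)$, and
\[
Q_\theta(z)=W_\theta(X)-W_\theta(Y).
\]
Let $q_H$ be the largest dimension of a subspace of $H$ on which $Q_\theta\le0$. This is the number of negative or zero eigenvalues of the restricted form.

If $z=0$, then $H$ is the whole space and $q_H=q$. If $Q_\theta(z)\ne0$, the whole space is the $Q_\theta$-orthogonal sum of $H$ and $\R z$. Then $q_H=q$ for $Q_\theta(z)>0$, and $q_H=q-1$ for $Q_\theta(z)<0$. If $z\ne0$ and $Q_\theta(z)=0$, then $z$ lies in a hyperbolic plane, and $H$ is the sum of $\R z$ and the complement of that plane. The restriction has $q-1$ negative eigenvalues and one zero eigenvalue, so $q_H=q$. In all cases,
\begin{equation}\label{eq:qH}
q_H\ge d\quad\Longleftrightarrow\quad\M_\theta(X)\succeq\M_\theta(Y).
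\end{equation}

\emph{Step 3: conclusion.} If a circuit exists, Step 1 gives $q_H\ge d$ for every regular $\theta$, so Eq.~\eqref{eq:lex} holds. Conversely, assume Eq.~\eqref{eq:lex}. Then $q_H\ge d$ for all regular $\theta$. Also $Q_\theta$ is positive definite on the $(d+1)$-dimensional subspace $\{u=0,\,w=0\}$ of $H$. Proposition~\ref{prop:pencil} and Step 1 give the circuit. A Gaussian input has a Gaussian output, which is fixed by its moments.
\end{proof}

\section{Proof of the rates for linear circuits}\label{app:rate}
Let $Y$ be Gaussian with moments $(\nu,\Gamma)$, and let $X$ be arbitrary. Let $R$ denote the right side of Eq.~\eqref{eq:rate}. For $Y=U$ we have $\M_\theta(U)=(0,a^2)$, so $R$ reduces to Eq.~\eqref{eq:dc}.

\subsection{Achieving the rate}
If $0<m<nR$, then $n\M_\theta(X)\succeq m\M_\theta(Y)$ for every regular $\theta$. Indeed, if either count is positive then $nk_\theta(X)>mk_\theta(Y)$. If both vanish then $nW_\theta(X)\ge mW_\theta(Y)$. By Eq.~\eqref{eq:add} and Theorem~\ref{thm:one}, a circuit takes $X^{\otimes n}$ to an output with the moments of $Y^{\otimes m}$. This proves achievability in (a).

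For (b), let $0<r<p/q<R$ with positive integers $p,q$. Convert each block of $q$ copies to an output with the moments of $U^{\otimes p}$, and keep only its component along the signal. This gives $b=\lfloor n/q\rfloor$ independent, identically distributed samples with mean $a\sqrt p$ and variance $1$. Let $z$ be their sum divided by $\sqrt b$, and form
\[
w=\sqrt{\eta_n}\,z+\sqrt{1-\eta_n}\,\xi,\qquad \eta_n=\frac{m}{pb}\to\frac{rq}{p}<1 .
\]
The mean of $w$ is $a\sqrt m$. By the central limit theorem, $z-\E z$ converges weakly to a standard Gaussian. Because of the independent Gaussian term, the density of $w-a\sqrt m$ converges pointwise to the standard Gaussian density. By Scheff\'e's lemma it also converges in total variation.

Finally we \emph{spread} $w$: we append thermal samples and rotate so that $w$ becomes the component along the signal of $U^{\otimes m}$. The joint error tends to zero.

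\subsection{Optimality}
\begin{prop}\label{prop:mom}
Suppose linear circuits take $X^{\otimes n}$ to $Y^{\otimes m}$ with vanishing joint error. Then the output moments satisfy $|\nu_n-\nu^{\oplus m}|\to0$ and $\|\Gamma_n-\Gamma^{\oplus m}\|\to0$ in operator norm.
\end{prop}

\begin{proof}
Take any unit vectors $u_n$. By Eq.~\eqref{eq:lin}, the centered output component along $u_n$ has the form
\[
Z_n=\sum_{j=1}^n v_j\cdot(x^{(j)}-\mu)+t\xi,\qquad \sum_j|v_j|^2+t^2=1,
\]
where the $x^{(j)}$ are the input copies. Given $\kappa>0$, split $x-\mu$ into a bounded centered part and a centered remainder with second moment at most $\kappa$. This splits $Z_n$ into a term whose fourth moment is bounded uniformly in $n$ and a term with second moment at most $\kappa$. Hence the $Z_n^2$ are uniformly integrable.

Put $b_n=u_n\cdot(\nu_n-\nu^{\oplus m})$ and $s_n=1+u_n^{\top}\Gamma^{\oplus m}u_n$. The distance between the law of $Z_n+b_n$ and the centered Gaussian of variance $s_n$ tends to zero. The $s_n$ are bounded and the $Z_n$ are tight, so the $b_n$ are bounded. Along any subsequence with $(b_n,s_n)\to(b,s)$, $Z_n$ converges weakly to a Gaussian of mean $-b$ and variance $s$. Uniform integrability gives $b=0$ and $\E Z_n^2\to s$. Thus $b_n\to0$ and $u_n^{\top}(\Gamma_n-\Gamma^{\oplus m})u_n\to0$ for every choice of the $u_n$.
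\end{proof}

Suppose the rate $r>0$ is achievable, and fix $\theta$ regular for $X$ and $Y$. By Proposition~\ref{prop:mom}, for large $n$ this $\theta$ is regular for the output, whose quantifier is $(mk_\theta(Y),\,mW_\theta(Y)+o(m))$. Theorem~\ref{thm:one} gives $k_\theta(X)\ge rk_\theta(Y)$. When both counts vanish it also gives $W_\theta(X)\ge rW_\theta(Y)$. Hence $r\le R$, which completes the proof of Theorem~\ref{thm:rate}.

\section{Proof of the rates for switching circuits}\label{app:switch}
\subsection{The protocol}
Fix $0=\rho_0\le\rho_1\le\dots\le\rho_L$, and choose $\phi_j\in[0,\pi/2)$ with $\cos^2\phi_j=(1+\rho_{j-1})/(1+\rho_j)$. We first define an ideal process on one copy. Set $x_0'=x$ and
\begin{align}
y_j&=\sin\phi_j\,x_{j-1}+\cos\phi_j\,\xi_j, & x_j'&=\cos\phi_j\,x_{j-1}-\sin\phi_j\,\xi_j &&(j\ge1),\label{eq:tap}\\
c_j&=\E[x_j'\mid y_1,\dots,y_j], & x_j&=x_j'-c_j &&(j\ge0).\label{eq:sub}
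\end{align}
In particular $c_0=\mu$. Let $G=\sum_{j=0}^L\E|c_j|^2$. The subtraction in Eq.~\eqref{eq:sub} is not a free operation. On many copies, however, a controlled rotation imitates it while storing the removed energy in one sample.

\begin{prop}\label{prop:protocol}
$r_L(X)\ge\varepsilon G$.
\end{prop}

\begin{proof}
Assume $G>0$. Bold letters denote $n$ independent copies stacked into one vector. The circuit holds controls, working samples and one storage sample, which is initially thermal. It alternates the rotations~\eqref{eq:tap} with transfer steps $j=0,\dots,L$, to be defined.

Put $b_{-1}=0$ and $b_j^2=n\sum_{i\le j}\E|c_i|^2$. The ideal values of the controls, storage and working samples are $(\mathbf y_1,\dots,\mathbf y_j,b_{j-1},\mathbf x_j')$ before transfer $j$, and $(\mathbf y_1,\dots,\mathbf y_j,b_j,\mathbf x_j)$ after it. We drive the circuit and the ideal process with the same inputs and thermal samples. Call them \emph{$\delta$-close} if their Euclidean distance is at most $\delta\sqrt n$ with probability tending to one. Initially they are $\delta$-close for every $\delta>0$, and the rotations~\eqref{eq:tap} preserve the distance.

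We claim that for each $\eta>0$ there are a $\delta>0$ and a controlled rotation such that $\delta$-closeness before transfer $j$ implies $\eta$-closeness after it. If $\E|c_j|^2=0$, do nothing. Otherwise take a small $\kappa>0$ and a bounded Lipschitz function $f$ with $\E|f(y_1,\dots,y_j)-c_j|^2<\kappa^2$. Put $\delta=\kappa/(1+\mathrm{Lip}f)$, and let $\mathbf f$ be $f$ evaluated on the actual controls of each copy.

All the following bounds hold with probability tending to one. By the law of large numbers, $|\mathbf f-\mathbf c_j|\le2\kappa\sqrt n$. The actual storage and working samples are therefore within $3\kappa\sqrt n$ of
\[
(b_{j-1},\mathbf f)+(0,\mathbf x_j).
\]
Apply the rotation in the plane of the storage axis and $(0,\mathbf f)$ that sends the first term to $((b_{j-1}^2+|\mathbf f|^2)^{1/2},0)$. It depends only on the controls. Since $|\mathbf c_j|^2/n\to\E|c_j|^2$, this image is within $3\kappa\sqrt n$ of $(b_j,0)$. The second term moves by at most
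\[
\frac{2|\mathbf f\cdot\mathbf x_j|}{|\mathbf f|}\le\frac{2|\mathbf c_j\cdot\mathbf x_j|+4\kappa\sqrt n\,|\mathbf x_j|}{|\mathbf c_j|-2\kappa\sqrt n}\le C\kappa\sqrt n .
\]
Here we used $\mathbf c_j\cdot\mathbf x_j/n\to\E[c_j\cdot x_j]=0$. For small $\kappa$, the constant $C$ depends only on $\E|c_j|^2$ and $\E|x_j|^2$. Taking $\kappa$ small proves the claim.

Choose the tolerances backwards from $j=L$ to $j=0$, and let the final tolerance decrease slowly enough with $n$. The final storage sample $w$ then satisfies $w/\sqrt n\to\sqrt G$ in probability.

For $0<r<G/a^2=\varepsilon G$, attenuate $w$ by the amplitude factor $(ma^2/nG)^{1/2}$. The result $w'$ satisfies $w'/\sqrt m\to a$ in probability. Spread $w'$ over $m$ outputs as in Appendix~\ref{app:rate}. In each output, the component along the signal is $w'/\sqrt m$ plus an independent centered Gaussian of variance $1-1/m$. The other components are thermal and independent of it. So the individual error vanishes. Controls were set aside $L$ times.
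\end{proof}

\subsection{Yield of the protocol}
Let $\mmse(\rho)=\E|x-\E[x\mid\sqrt\rho\,x+\xi]|^2$ and $e_j=\E|x_j|^2$. Equation~\eqref{eq:tap} gives $x_j'=(x_{j-1}-\sin\phi_j\,y_j)/\cos\phi_j$. By induction,
\[
x_j=\sqrt{1+\rho_j}\,\big(x-\E[x\mid y_1,\dots,y_j]\big).
\]
Hence $y_j/\cos\phi_j$ equals $\sqrt{\rho_j-\rho_{j-1}}\,x+\xi_j$ plus a function of the earlier controls. The first $j$ controls are thus equivalent to independent Gaussian observations of $x$ whose signal-to-noise ratios sum to $\rho_j$. It follows that $e_j=(1+\rho_j)\mmse(\rho_j)$.

For $j\ge1$ we have $\E|c_j|^2=\E|x_j'|^2-e_j$ and $\E|x_j'|^2=e_{j-1}-\sin^2\phi_j\,(e_{j-1}-N)$. Summing gives
\begin{equation}\label{eq:G}
G=\E|x|^2-e_L-\sum_{j=1}^L\frac{\rho_j-\rho_{j-1}}{1+\rho_j}\,(e_{j-1}-N).
\end{equation}

\noindent\textbf{Case 1: Gaussian sources.} Take first $N=1$ and variance $\lambda>0$, $\lambda\ne1$. Then $e_j=(1+\rho_j)\lambda/(1+\rho_j\lambda)$, which moves monotonically from $\lambda$ to $1$ as $\rho_j$ grows. Substitution shows that the $j$th term of the sum in Eq.~\eqref{eq:G} is $e_{j-1}/e_j-1$. Choosing the $\rho_j$ so that $e_j=\lambda^{1-j/(L+1)}$ gives $G=\mu^2+g_L(\lambda)$. For $\lambda=1$ this value is obtained with all $\rho_j=0$.

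For general $N$, diagonalize $\Sigma$ and run these protocols in parallel on the independent modes, with yields $G_i$. Add the storage samples with weights $(G_i/\sum_lG_l)^{1/2}$ before spreading. This achieves Eq.~\eqref{eq:rounds}.

\medskip
\noindent\textbf{Case 2: arbitrary sources.} For $L=0$ we have $G=|\mu|^2$. For the limit we use the identity of Guo, Shamai and Verd\'u~\cite{GSV}: if $\E|x|^2<\infty$, the mutual information $J(\rho)$ between $x$ and $\sqrt\rho\,x+\xi$ satisfies $2J(\rho)=\int_0^\rho\mmse(s)\,ds$. A closely related integral formula for relative entropy appears in Ref.~\cite{EM}.

Fix $\rho>0$ and take $\rho_j=j\rho/L$. The function $\mmse$ is bounded and monotone, so the sum in Eq.~\eqref{eq:G} converges to an integral as $L\to\infty$. Therefore
\[
G\to G_\rho=\E|x|^2-(1+\rho)\mmse(\rho)-2J(\rho)+N\ln(1+\rho).
\]
Let $D_\rho$ be the relative entropy of $x+\xi/\sqrt\rho$ with respect to the standard Gaussian. The differential entropy of this variable is $J(\rho)+\frac N2\ln(2\pi e/\rho)$, so
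\[
2D_\rho=\E|x|^2+N/\rho-N+N\ln\rho-2J(\rho).
\]
Since $\mmse(\rho)\le N/\rho$, we get $G_\rho\ge2D_\rho-2N/\rho$. Lower semicontinuity of relative entropy gives $\liminf_{\rho\to\infty}D_\rho\ge D(X)$. As $r_L$ is nondecreasing in $L$, Proposition~\ref{prop:protocol} gives $\lim_Lr_L\ge2\varepsilon D(X)$.

\subsection{Upper bound for all rectifiers}
Consider any stochastic map that sends thermal samples to thermal samples, and let $Y_1,\dots,Y_m$ be its output copies. Data processing, together with superadditivity of relative entropy with respect to a product distribution, gives $nD(X)\ge\sum_iD(Y_i)$. If the individual error vanishes, lower semicontinuity gives $\liminf_n\min_iD(Y_i)\ge D(U)=a^2/2$. Hence $r\le2D(X)/a^2=2\varepsilon D(X)$. Switching circuits are such maps, so the limit in Eq.~\eqref{eq:free} follows.

\subsection{Upper bound for finitely many rounds}
For $\Sigma>0$ and integers $l\ge0$ define
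\[
h_l(\Sigma)=(l+1)\tr\big(\Sigma^{1/(l+1)}-I\big),\qquad
\Phi_l=|\mu|^2+\tr g_l(\Sigma)=|\mu|^2+h_0(\Sigma)-h_l(\Sigma).
\]
The quantity $\Phi_l$ is additive over independent sources, and $\Phi_0=|\mu|^2$.

\begin{prop}\label{prop:pot}
Let a source be Gaussian with $\Sigma>0$ and $\Delta$ semidefinite. A linear circuit does not increase $\Phi_l$. If some samples are set aside as controls and $l\ge1$, the average of $\Phi_{l-1}$ for the conditional distribution of the rest is at most the original $\Phi_l$. Both steps preserve the hypotheses.
\end{prop}

\begin{proof}
A linear circuit preserves $\Sigma>0$ and the sign of $\Delta$. It increases neither $|\mu|$ nor any of the ordered singular values of $\Delta$, padded with zeros. The function $g_l$ vanishes at $1$ and is nondecreasing with the distance from $1$ on either side. This proves the first assertion.

Next split the samples into controls (block 1) and the rest (block 2). The conditional covariance is $S=\Sigma_{22}-\Sigma_{21}\Sigma_{11}^{-1}\Sigma_{12}>0$. The conditional mean has average squared length $|\mu_2|^2+\tr\Sigma_{22}-\tr S$. So the average of $\Phi_{l-1}$ is $|\mu_2|^2+h_0(\Sigma_{22})-h_{l-1}(S)$, and it suffices to show
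\begin{equation}\label{eq:h}
h_l(\Sigma)\le h_0(\Sigma_{11})+h_{l-1}(S).
\end{equation}
Write $\Delta=\pm FF^{\top}$, where $F$ has row blocks $F_1,F_2$, and set
\[
P=I\pm F_1^{\top}F_1,\qquad Q=I\pm P^{-1/2}F_2^{\top}F_2P^{-1/2}.
\]
The Woodbury identity gives $S=I\pm F_2P^{-1}F_2^{\top}$, so the sign of the excess noise is preserved. Apart from eigenvalues equal to $1$, which contribute nothing to Eq.~\eqref{eq:h}, the matrices $P$, $Q$ and $P^{1/2}QP^{1/2}=I\pm F^{\top}F$ have the same eigenvalues as $\Sigma_{11}$, $S$ and $\Sigma$. In particular they are positive definite.

Let $p_i$ and $q_i$ be the decreasingly ordered eigenvalues of $P$ and $Q$. Horn's inequality~\cite[Theorem 3.3.14]{HJ} gives $\tr(P^{1/2}QP^{1/2})^\beta\le\sum_i(p_iq_i)^\beta$ for $\beta>0$. Take $\beta=1/(l+1)$. The arithmetic--geometric mean inequality $(l+1)(p_iq_i)^{1/(l+1)}\le p_i+l\,q_i^{1/l}$ then gives Eq.~\eqref{eq:h}.
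\end{proof}

Apply Proposition~\ref{prop:pot} in each round, conditionally on the earlier controls. The final output has a conditional mean $\nu_n$ with $\E|\nu_n|^2\le n\Phi_L(X)$. Its conditional covariance is at most $\max(1,\|\Sigma\|)I$, because both kinds of step preserve this bound. For $L=0$ these two facts hold for every source, directly from Eq.~\eqref{eq:lin}.

Suppose the rate $r>0$ is achievable. In at least one of the $m$ outputs, the component $z_n$ along the unit dc signal has a conditional mean with second moment at most $n\Phi_L(X)/m$. Then $\E z_n^2$ is bounded. Since $z_n$ converges in distribution to a Gaussian of mean $a$, it follows that $\E z_n\to a$. Jensen's inequality gives $a^2\le\Phi_L(X)/r$, that is, $r\le\varepsilon\Phi_L(X)$. This completes the proof of Theorem~\ref{thm:switch}.

\end{document}
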